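\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\TT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spr}{\mathrm{Spr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Multiplicities and non-normality of affine Springer fibers}
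\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen predicted that the quotient of an unramified affine Springer fiber by its translation lattice is normalized by a fundamental domain. This would force the irreducible components of the fiber to be normal. We disprove the prediction for every simple group outside type A: if $s$ is regular semisimple and $m\geq 1$, then no component of the affine Springer fiber of $t^ms$ is normal.

The proof rests on a formula, valid in all types, which identifies the equivariant multiplicities of these components with the coefficients of the trigonometric Baker--Akhiezer function. For $m=1$ it computes their Hilbert--Samuel multiplicities at all torus-fixed points, and the degrees of all components of the zero fiber of the Mishchenko--Fomenko system with shift $s$.
\end{abstract}

\maketitle
\tableofcontents

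\section{Introduction}

This paper studies the singularities of the irreducible components of affine Springer fibers. We compute their multiplicities for a basic family of unramified elements, and use the answer to settle a question of Chen on their normality. Three aspects of the results seem worth pointing out.
\begin{itemize}
\item \emph{Their uniformity.} The multiplicity formula has the same statement and proof for all root systems. The failure of normality occurs in every type other than A, including the simply laced ones.
\item \emph{Their explicitness.} The multiplicities obey a recursion resembling Freudenthal's formula, which can be run by hand in low rank.
\item \emph{Their relation to integrable systems.} The recursion is the eigenvalue equation of the quantum Calogero--Moser system, and it computes degrees in the most singular fiber of a classical system of Mishchenko--Fomenko.
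\end{itemize}

\subsection{Motivation: affine Springer fibers}
Let $G$ be a simple adjoint group over $\C$, with maximal torus $T$ and cocharacter lattice $\Lambda$. Let $\Gr=G((t))/G[[t]]$. Kazhdan--Lusztig \cite{KL} attach to a regular element $\gamma\in\ft[[t]]$ the \emph{unramified affine Springer fiber}
\[
\Spr_\gamma=\{g\in\Gr : \Ad_{g^{-1}}\gamma\in\fg[[t]]\},
\]
which we take with its reduced structure. The lattice $\Lambda$ permutes its irreducible components transitively, and $\Lambda\backslash\Spr_\gamma$ is an irreducible proper variety. Over finite fields, the point counts of such quotients are orbital integrals.

In the simplest case, for $\mathrm{PGL}_2$, the affine Springer fiber consists of infinite chains of projective lines and the quotient is a nodal cubic. Any one of the lines is the normalization of the quotient.

\subsection{Chen's conjecture}
Chen \cite{Chen} defined a \emph{fundamental domain} $F_\gamma\subset\Spr_\gamma$. It is the closed subvariety on which the polytope attached to a point by the Iwasawa decompositions lies inside the polytope of a fixed regular point. We only need to know that it contains an irreducible component of $\Spr_\gamma$. The introduction of \cite{Chen} states the following expectation.

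\begin{conj}[Chen]\label{conj}
The fundamental domain $F_\gamma$ is an irreducible component of $\Spr_\gamma$, and it is the normalization of $\Lambda\backslash\Spr_\gamma$.
\end{conj}

If $F_\gamma$ is the normalization, then it is normal and irreducible. It then equals the component that it contains, so all components of $\Spr_\gamma$ are normal.

\subsection{Main results}
Fix a regular element $s\in\ft$ and an integer $m\geq1$.

\subsubsection{Non-normality}

\begin{thm}\label{thm:normal}
Suppose that $G$ is not of type A. Then no irreducible component of $\Spr_{t^ms}$ is normal, and for $m=1$ none is unibranch. In particular $F_\gamma$ is not the normalization of $\Lambda\backslash\Spr_\gamma$ for $\gamma=t^ms$, and Conjecture \ref{conj} is false.
\end{thm}

\subsubsection{The multiplicity formula}
Now let $G$ have any type. Let $\Phi$ be the set of roots and $\rho$ the half sum of the positive \emph{coroots}. Let $(\,,)$ be the invariant form on $\ft$ for which short coroots have square length $2$. Let $\Pi\subset\Lambda$ be the set of weights of the irreducible representation of the dual group with highest weight $m\rho$.

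Every component of $\Spr_{t^ms}$ is a translate of
\[
X=X_m:=\overline{\Spr_{t^ms}\cap\Gr^{m\rho}},\qquad \Gr^{m\rho}=G[[t]]\,t^{m\rho}.
\]
The torus $\TT=T\times\Gm$ acts, the second factor by loop rotation. We use coordinates $(\lambda,\hbar)$ on its Lie algebra, in which $\fg_\alpha t^{-k}$ has weight $\alpha(\lambda)+k\hbar$. Let $\epsilon_\mu(\lambda)$ be the $\TT$-equivariant multiplicity of $t^{-\mu}X$ at the base point $t^0$, evaluated at $\hbar=1$. Put
\begin{equation}\label{eq:c}
c_\mu(\lambda)=D(\lambda)\,\epsilon_\mu(\lambda),\qquad D(\lambda)=\prod_{\alpha\in\Phi}\prod_{k=1}^m(\alpha(\lambda)+k).
\end{equation}

\begin{thm}\label{thm:mult}
(1) Each $c_\mu$ is a polynomial, and $c_\mu=0$ for $\mu\notin\Pi$. The others are determined by
\[
c_{m\rho}=\prod_{\alpha>0}\prod_{k=1}^m(k-\alpha(\lambda))
\]
and the recursion
\begin{equation}\label{eq:rec}
\bigl(|\lambda+\mu-m\rho|^2-|\lambda|^2\bigr)\,c_\mu
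=2m\sum_{\alpha>0}\sum_{j\geq1}(\lambda+\mu+j\alpha^\vee,\alpha^\vee)\,c_{\mu+j\alpha^\vee}.
\end{equation}
Moreover $c_\mu(0)>0$, and hence $t^\mu\in X$, for all $\mu\in\Pi$.

(2) Let $m=1$ and $\mu\in\Pi$. Then $c_\mu(0)$ is the Hilbert--Samuel multiplicity of $X$ at $t^\mu$. These numbers are also the degrees of the irreducible components of the Mishchenko--Fomenko zero fiber
\[
\cM=\{x\in\fg : f(x+ts)=f(ts)\text{ for all }f\in\C[\fg]^G,\ t\in\C\}.
\]
\end{thm}

\begin{example}
For $m=1$ the recursion gives the following values, with the number of $\mu\in\Pi$ attaining each value in parentheses.
\[
\begin{array}{c|l|c}
\text{type}& c_\mu(0)&\text{sum}\\\hline
A_2& 1\ (6),\quad 6\ (1)& 2!\,3!\\
A_3& 1\ (24),\quad 6\ (8),\quad 36\ (6)& 2!\,3!\,4!\\
B_2& 1\ (8),\quad 10\ (4)& 2!\,4!\\
G_2& 1\ (12),\quad 14\ (6),\quad 42\ (6),\quad 140\ (6),\quad 252\ (1)& 2!\,6!
\end{array}
\]
Each sum is the degree of $\cM$ given by B\'ezout's theorem.
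\end{example}

\begin{remark}[Jacobi polynomials]
At $\lambda=0$, equation \eqref{eq:rec} is the recursion for the Heckman--Opdam Jacobi polynomial of $\Phi^\vee$ with highest weight $m\rho$ \cite{HS}, with the multiplicity parameter specialized to $-m$.
\end{remark}

\begin{remark}[Scope]
We do not address normality in type A, elements not of the form $t^ms$, or the irreducibility of $F_\gamma$. For fixed $m$ and integral $s$, Theorem \ref{thm:normal} spreads out to all sufficiently large characteristics.
\end{remark}

\subsection{Comparison to other results}

\subsubsection{Homology of affine Springer fibers}
Goresky--Kottwitz--MacPherson \cite{GKM} described the $T$-equivariant homology of these spaces. Its relation to Cherednik algebras was developed in \cite{BL,GKO}, which makes the appearance of a Calogero--Moser operator natural. We have not found the class of a single component computed there.

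For $m=1$, Feng--Le Hung \cite{FLH} showed that the $T$-equivariant class of $X$ is $\sum_w\mathrm{sgn}(w)[t^{w\rho}]/\prod_{\alpha>0}\alpha$. This is the specialization $\hbar=0$ of our formula. It is supported at smooth points of $X$, so loop rotation is needed to see the singularities. We use two techniques from \cite{FLH}: characterizing a class by its support, its residues and one coefficient, and computing a flat limit on fixed points.

\subsubsection{Integrable systems}
The axioms for the Baker--Akhiezer function, and the derivation of a differential equation from them, are due to Chalykh--Veselov and Veselov--Styrkas--Chalykh \cite{CV,VSC}. Section \ref{sec:BA} follows their argument.

The components of $\cM$ were investigated by Crooks--R\"oser \cite{CR}, who constructed those coming from Levi subalgebras. For matrix polynomials with nodal spectral curve, Izosimov \cite{Iz} indexed the components by lattice points of a zonotope. The chart in \S\ref{sec:MF} is a special case of the comparison of affine Springer fibers with Hitchin fibers, as in \cite{BBMY}. Our contribution concerning $\cM$ is the computation of degrees and branches.

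\subsection{Discussion of proof and overview of paper}
Part 1 proves Theorem \ref{thm:mult}(1). We collect the multiplicities of \emph{all} components through $t^0$ into one generating function. The residue conditions along invariant curves then become the Baker--Akhiezer axioms (\S\ref{sec:res}), which determine the function (\S\ref{sec:BA}).

Part 2 gives the applications. In \S\ref{sec:MF} we identify a neighborhood of $t^0$ with $\cM$ up to homeomorphism, and prove Theorem \ref{thm:mult}(2). In \S\ref{sec:branch} we show that, in types $B_2$, $G_2$ and $D_4$, a special value of $c_\mu$ bounds from below a number of local branches. This gives Theorem \ref{thm:normal} for $m=1$. In \S\ref{sec:degen} we pass to all $m$ by degenerating $X_{m-1}\times X_1$ to $X_m$.

\section{Notation and generalities}

\subsection{Root systems}
Let $r$ be the rank of $G$, $N$ the number of positive roots, and $W$ the Weyl group. We choose root vectors $E_\alpha\in\fg_\alpha$. For $\nu\in\ft$ we write $e^\nu$ for the function $\xi\mapsto e^{(\nu,\xi)}$ on $\ft$. We put
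\[
A(\lambda)=\prod_{\alpha>0}\alpha(\lambda),\qquad y_\alpha=\tfrac12(\alpha^\vee,\xi),\qquad \delta=\prod_{\alpha>0}(e^{\alpha^\vee/2}-e^{-\alpha^\vee/2})\in\C[\Lambda].
\]

\subsection{The affine Grassmannian}\label{ssec:Gr}
The $\TT$-fixed points of $\Gr$ are the $t^\nu$ with $\nu\in\Lambda$, and these are also its $T$-fixed points. The group $\Omega=\ker(G[t^{-1}]\to G)$ embeds in $\Gr$ as an ind-affine open neighborhood of $t^0$, which loop rotation contracts to $t^0$. Translation by $t^\nu$ replaces the weights at $t^0$ by their values at $(\lambda-\hbar\nu,\hbar)$.

The fixed locus of a codimension one subtorus of $\TT$ is a disjoint union of points and projective lines. The lines through $t^0$ are
\[
\ell_{\alpha,k}=\overline{\exp(\fg_\alpha t^{-k})\,t^0}\qquad(\alpha\in\Phi,\ k\geq1).
\]
The line $\ell_{\alpha,k}$ has tangent weight $\alpha+k\hbar$ at $t^0$, and its other fixed point is $t^{-k\alpha^\vee}$.

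\subsection{Equivariant multiplicities}\label{ssec:em}
Let a torus act on a projective variety $Y$ with finitely many fixed points. After inverting the nonzero characters, we can write $[Y]=\sum_y\epsilon(y,Y)[y]$ uniquely in the equivariant Chow group. The \emph{equivariant multiplicity} $\epsilon(y,Y)$ is homogeneous of degree $-\dim Y$. We set it to zero if $y\notin Y$. We use the following standard facts; see \cite{Br}.
\begin{enumerate}
\item[(E1)] At a smooth point, $\epsilon(y,Y)$ is the inverse of the product of the tangent weights.
\item[(E2)] Let $\chi$ be a nonzero character, and let $Y'$ be the fixed locus of $(\ker\chi)^\circ$. After inverting the characters not proportional to $\chi$, the class $[Y]$ comes from $Y'$. Suppose that $Y'$ is a disjoint union of points and lines. It follows that $\epsilon(y,Y)$ has no pole along $\chi=0$ if $y$ is isolated in $Y'$. At the two fixed points of a line in $Y'$, the poles are at most simple and cancel in the sum.
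\item[(E3)] At an attractive fixed point, $\epsilon$ is local and is preserved by finite birational equivariant maps. For an invariant subvariety $Z$ of a representation whose weights lie in an open half space, the equivariant class $[Z]$ is $\epsilon(0,Z)$ times the product of the weights.
\end{enumerate}

\part{The multiplicity formula}

In this Part we abbreviate $\Spr=\Spr_{t^ms}$.

\section{Residue conditions}\label{sec:res}

We first locate the fixed points of $X$ and compute one multiplicity. We then translate (E2) into a functional equation.

\subsection{The basic component}
The following is well known (cf.\ \cite{KL,GKM06}).

\begin{lemma}\label{lem:basic}
The variety $X$ is irreducible of dimension $mN$, and the irreducible components of $\Spr$ are the distinct translates $t^\nu X$ for $\nu\in\Lambda$. We have $t^\mu\in X$ if $\mu\in W(m\rho)$, and $t^\mu\notin X$ if $\mu\notin\Pi$. Finally,
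\[
\epsilon_{m\rho}(\lambda)^{-1}=\prod_{\alpha>0}\prod_{k=1}^m(\alpha(\lambda)+k).
\]
\end{lemma}

\begin{proof}
The set $\Spr\cap\Gr^{m\rho}$ is the zero locus of the section $t^ms$ of the vector bundle on $\Gr^{m\rho}$ with fiber $t^m\fg[[t]]/(t^m\fg[[t]]\cap\Ad_g\fg[[t]])$ at $g$. At $t^\mu$, with $\mu\in W(m\rho)$, the differential of this section is the bracket with $t^ms$,
\[
\bigoplus_{0\leq j<\alpha(\mu)}\fg_\alpha t^j\longrightarrow\bigoplus_{m\leq j<\alpha(\mu)}\fg_\alpha t^j .
\]
Since $s$ is regular, this is surjective. Its kernel is the sum of the $\fg_\alpha t^{\alpha(\mu)-k}$ with $\alpha(\mu)>0$ and $1\leq k\leq m$.

Every nonempty closed $\TT$-stable subset of $\Gr^{m\rho}$ contains a fixed point. So the zero locus is smooth of dimension $mN$. It is connected, because $t^{mw\rho}$ and $t^{mws_i\rho}$ are joined inside it by an invariant line, for each simple reflection $s_i$. This gives the irreducibility of $X$ and, by (E1), the formula for $\epsilon_{m\rho}$. The fixed points of the closure of $\Gr^{m\rho}$ are indexed by $\Pi$.

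By \cite[\S5]{KL}, the semi-infinite orbits cut $\Spr$ into irreducible pieces of dimension $mN$. The lattice $\Lambda$ permutes them transitively. Their closures are the irreducible components, and $X$ is one of these. The translates of $X$ are distinct because its set of fixed points is finite and nonempty.
\end{proof}

\subsection{The generating function}

\begin{defn}
Let $\phi=P(\lambda,\xi)e^{(\lambda,\xi)}$, where $P$ is a polynomial in $\lambda$ with coefficients meromorphic in $\xi\in\ft$. The \emph{degree} of $\phi$ is the degree of $P$ in $\lambda$. We call $\phi$ \emph{admissible} if, for each $\alpha\in\Phi$,
\[
\phi(\lambda,\xi)=\phi(s_\alpha\lambda,\xi)\qquad\text{whenever }\alpha(\lambda)\in\{\pm1,\dots,\pm m\}.
\]
\end{defn}

\begin{prop}\label{prop:adm}
Each $c_\mu$ is a polynomial of degree at most $mN$, and the function
\[
\psi(\lambda,\xi)=\sum_{\mu\in\Pi}c_\mu(\lambda)\,e^{(\lambda+\mu,\xi)}
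\]
is admissible.
\end{prop}

\begin{proof}
For $a\in\C$ we have
\[
\Ad_{\exp(-at^{-k}E_\alpha)}(t^ms)=t^ms+a\,\alpha(s)\,t^{m-k}E_\alpha .
\]
So $\ell_{\alpha,k}\subset\Spr$ if and only if $k\leq m$. Let $Y=t^{-\mu}X$. By (E2), the poles of $\epsilon(t^0,Y)$ are simple and lie along the $2mN$ distinct hyperplanes $\alpha+k\hbar=0$ with $1\leq k\leq m$. Since $\epsilon(t^0,Y)$ has degree $-mN$, the first assertion follows.

Fix such a pair $(\alpha,k)$. By \S\ref{ssec:Gr}, the multiplicity of $Y$ at $t^{-k\alpha^\vee}$ is $\epsilon_{\mu-k\alpha^\vee}(\lambda+k\alpha^\vee)$ when $\hbar=1$. So (E2) says that
\[
\frac{c_\mu(\lambda)}{D(\lambda)}+\frac{c_{\mu-k\alpha^\vee}(\lambda+k\alpha^\vee)}{D(\lambda+k\alpha^\vee)}
\]
has no pole along $H=\{\alpha(\lambda)=-k\}$. This holds whether or not $\ell_{\alpha,k}$ lies in $Y$.

Since $D$ is $W$-invariant, $D(\lambda+k\alpha^\vee)=D(s_\alpha\lambda-k\alpha^\vee)$. The map $\lambda\mapsto s_\alpha\lambda-k\alpha^\vee$ is the reflection in $H$, and $D$ vanishes simply on $H$. Hence the ratio of the two denominators restricts to $-1$ on $H$, and
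\[
c_\mu(\lambda)=c_{\mu-k\alpha^\vee}(\lambda+k\alpha^\vee)\qquad\text{for }\lambda\in H .
\]
Multiply by $e^{\lambda+\mu}$ and sum over $\mu\in\Lambda$. As $\lambda+k\alpha^\vee=s_\alpha\lambda$ on $H$, we obtain $\psi(\lambda,\xi)=\psi(s_\alpha\lambda,\xi)$.
\end{proof}

\section{Recognizing the Baker--Akhiezer function}\label{sec:BA}

We now show that admissibility, the support bound and the value of $c_{m\rho}$ determine $\psi$.

\subsection{Rank one}
Define a polynomial $R(u,y)$ in $u$ by
\[
R(u,y)e^{uy}=(\partial_y-m\coth y)\cdots(\partial_y-2\coth y)(\partial_y-\coth y)\,e^{uy}.
\]
It has the following properties.
\begin{enumerate}
\item[(R1)] $R(k,y)e^{ky}=R(-k,y)e^{-ky}$ for $1\leq k\leq m$.
\item[(R2)] $R=u^m-\binom{m+1}2\coth(y)\,u^{m-1}+\cdots$.
\item[(R3)] $R(0,y)$ has a pole of order exactly $m$ at each $y\in\pi i\Z$.
\end{enumerate}
For (R1), the operator equals $\sinh^{m+1}y\circ(d/d\cosh y)^m\circ(1/\sinh y)$, which kills $\sinh ky$ for $1\leq k\leq m$. Property (R2) is clear. For (R3), the function is periodic, with leading term $(-1)^m(2m-1)!!\,y^{-m}$ at $0$.

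\subsection{Uniqueness}
Fix $\alpha>0$ and put $y=y_\alpha$. Write $\lambda=\lambda'+u\alpha^\vee/2$, with $\alpha(\lambda')=0$ and $u=\alpha(\lambda)$.

\begin{lemma}\label{lem:unique}
Let $Pe^{(\lambda,\xi)}$ be admissible of degree $d$, and write $P=\sum_jp_j(\lambda',\xi)u^j$. Then $\deg p_j\leq d-m$ for all $j$. If $q_j$ is the homogeneous part of $p_j$ of degree $d-m$, then
\begin{equation}\label{eq:q}
\sum_{j=0}^mq_ju^j=q_m\,R(u,y).
\end{equation}
In particular, the top homogeneous part of $P$ is divisible by $A^m$, and an admissible function of degree less than $mN$ is zero.
\end{lemma}

\begin{proof}
Admissibility for $\alpha$ reads
\[
\sum_jp_j\,k^j\bigl(e^{ky}-(-1)^je^{-ky}\bigr)=0\qquad(1\leq k\leq m).
\]
Consider the square matrix of coefficients with $0\leq j<m$. After dividing the $k$th row by $e^{ky}$, it tends to a Vandermonde matrix as $y\to+\infty$. So it is invertible over the field of meromorphic functions. Therefore $p_0,\dots,p_{m-1}$ are linear combinations of the $p_j$ with $j\geq m$, and these have degree at most $d-j\leq d-m$.

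We have $q_j=0$ for $j>m$. So $(q_0,\dots,q_m)$ solves the same linear system, and is determined by $q_m$. Now \eqref{eq:q} follows from (R1) and (R2). The terms of $P$ with $j<m$ have degree less than $d$, so the top part of $P$ is divisible by $\alpha^m$. This holds for every $\alpha>0$.
\end{proof}

\subsection{The differential equation}
Let $\Delta$ be the Laplacian in $\xi$, and $\partial_\nu$ the derivative in $\xi$ along $\nu\in\ft$. Put
\[
L=\Delta-m\sum_{\alpha>0}\coth(y_\alpha)\,\partial_{\alpha^\vee},\qquad
V=\sum_{\alpha>0}\frac{m(m+1)|\alpha^\vee|^2}{4\sinh^2y_\alpha}.
\]
We will use the standard identity \cite[Part I, Theorem 2.1.1]{HS}
\begin{equation}\label{eq:gauge}
\delta^m\circ(\Delta-V)\circ\delta^{-m}=L+m^2|\rho|^2 .
\end{equation}

\begin{prop}\label{prop:pde}
We have $\psi(w\lambda,w\xi)=\psi(\lambda,\xi)$ for $w\in W$, and
\[
L\psi=(|\lambda|^2-m^2|\rho|^2)\,\psi .
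\]
\end{prop}

\begin{proof}
Write $\psi=Pe^{(\lambda,\xi)}$. By Lemmas \ref{lem:basic} and \ref{lem:unique}, the polynomial $P$ has degree $mN$ and top part $fA^m$. Here $f\in\C[\Lambda]$ is supported on $\Pi$, with coefficient $(-1)^{mN}$ at $m\rho$.

For each $\alpha>0$, the coefficient $q_m$ in \eqref{eq:q} is $f$ times a nonzero polynomial in $\lambda'$. Since $q_0=q_mR(0,y_\alpha)$ is holomorphic in $\xi$, property (R3) shows that $f$ vanishes to order at least $m$ along $e^{\alpha^\vee}=1$. Hence $\delta^m$ divides $f$ in $\C[\Lambda]$. The Newton polytope of $\delta^m$ is the convex hull of $\Pi$, so the quotient is constant. Thus $f=(-1)^{mN}\delta^m$.

The product $A^m\delta^m$ is invariant under the diagonal action of $W$. So $\psi(w\lambda,w\xi)-\psi(\lambda,\xi)$ is admissible of degree less than $mN$, and vanishes.

Next write $\Psi=\psi/f=(A^m+P_1+\cdots)e^{(\lambda,\xi)}$, with $P_1$ homogeneous of degree $mN-1$. By Lemma \ref{lem:unique} and (R2), the two sides of
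\[
P_1=-\binom{m+1}2\sum_{\alpha>0}\coth(y_\alpha)\,\frac{A^m}{\alpha}
\]
agree modulo $\alpha^m$ for every $\alpha>0$. They have degree less than $mN$, so they are equal. Since $\partial_\lambda y_\alpha=|\alpha^\vee|^2\alpha(\lambda)/4$, we get $2\partial_\lambda P_1=VA^m$.

For any $Q$ we have $(\Delta-|\lambda|^2)(Qe^{(\lambda,\xi)})=(2\partial_\lambda Q+\Delta Q)e^{(\lambda,\xi)}$. It follows that $(\Delta-V-|\lambda|^2)\Psi$ has degree less than $mN$. It is admissible, because $|\lambda|^2$ is $W$-invariant and the other operators involve only $\xi$. So it is zero, and we conclude by \eqref{eq:gauge}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}(1)}
Lemma \ref{lem:basic} and Proposition \ref{prop:adm} give the polynomiality, the support and the value of $c_{m\rho}$. In Proposition \ref{prop:pde}, expand $\coth y_\alpha=1+2\sum_{j\geq1}e^{-j\alpha^\vee}$ and take the coefficient of $e^{\lambda+\mu}$. This gives \eqref{eq:rec}. The factor on its left side is nonzero for $\mu\neq m\rho$, so the recursion determines all $c_\mu$.

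We prove $c_\mu(0)>0$ for $\mu\in\Pi$ by descending induction on $|\mu|$. By $W$-invariance we may assume that $\mu$ is dominant. The case $\mu=m\rho$ is clear. Otherwise, at $\lambda=0$ the factor on the left of \eqref{eq:rec} is positive. On the right, each $\mu+j\alpha^\vee$ is longer than $\mu$ and pairs positively with $\alpha^\vee$. At least one of them lies in $\Pi$, since $\mu$ is not the highest weight. \qed

\part{Applications to singularities}

In \S\ref{sec:MF} and \S\ref{sec:branch} we take $m=1$.

\section{The Mishchenko--Fomenko chart}\label{sec:MF}

\subsection{Comparison with the affine Springer fiber}
Let $f_1,\dots,f_r$ be homogeneous generators of $\C[\fg]^G$, of degrees $d_i$. Write
\[
f_i(x+ts)=f_i(ts)+\sum_{j=1}^{d_i}f_{ij}(x)\,t^{d_i-j}.
\]
We give $\cM$ the scheme structure defined by the $N+r$ polynomials $f_{ij}$. Let $\TT$ act on $\fg$ by the adjoint action and dilation, so with weights $\alpha+\hbar$ and $\hbar$.

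An element $g\in\Omega$ lies in $\Spr_{ts}$ if and only if $\Ad_{g^{-1}}(ts)=ts+x$ for some $x\in\fg$. Sending $g$ to $x$ defines a $\TT$-equivariant map
\[
\kappa\colon\Spr_{ts}\cap\Omega\longrightarrow\cM .
\]

\begin{lemma}\label{lem:chart}
The map $\kappa$ is finite and bijective. The scheme $\cM$ is a reduced complete intersection of dimension $N$, with irreducible components $Z_\mu=\kappa(t^{-\mu}X\cap\Omega)$ for $\mu\in\Pi$.
\end{lemma}

\begin{proof}
If $x\in\cM$, then $u\mapsto s+ux$ is a morphism from $\A^1$ to the orbit of $s$. It lifts to $G$, because $T$-torsors on $\A^1$ are trivial. The lift with value $1$ at $u=0$ is unique, because maps $\A^1\to T$ are constant. Taking $u=t^{-1}$ shows that $\kappa$ is bijective.

A component of $\Spr_{ts}$ meets $\Omega$ if and only if it contains $t^0$. So the source of $\kappa$ is a positively graded affine scheme of finite type, with components $t^{-\mu}X\cap\Omega$ for $\mu\in\Pi$. The preimage of $0$ is the vertex, so $\kappa$ is finite. This identifies the components of $\cM$, and shows that it is a complete intersection.

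It remains to prove generic reducedness. Let $x\in\cM$ be regular in $\fg$. Then $\phi=ax+bs$ is regular for all $[a:b]\in\PP^1$. By Kostant's criterion \cite{Ko}, the sequence
\[
\fg\otimes\cO(-1)\xrightarrow{\ \ad\phi\ }\fg\otimes\cO\xrightarrow{\ (df_i)_\phi\ }\bigoplus_i\cO(d_i-1)\longrightarrow0
\]
on $\PP^1$ is exact. As $H^1$ vanishes on quotients of $\fg\otimes\cO(-1)$, the second map is onto on global sections. This says that the $df_{ij}$ are independent at $x$, so $\cM$ is smooth there.

Finally, regularity of $\Ad_{g^{-1}}(ts)$ modulo $t$ is an open, $\Lambda$-invariant condition on $g\in\Spr_{ts}$. It holds somewhere, since $\cM$ contains $\bigoplus_{\alpha>0}\fg_\alpha$. So it holds generically on every component.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}(2)}
The map $\kappa$ is finite and birational on each component. At $\hbar=1$, the product of the weights of $\fg$ is $D(\lambda)$. By (E3), the equivariant class of $Z_\mu\subset\fg$ therefore satisfies
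\begin{equation}\label{eq:class}
[Z_\mu](\lambda,1)=c_\mu(\lambda).
\end{equation}
Setting $\lambda=0$ gives $\deg Z_\mu=c_\mu(0)$.

Let $S=\C[Z_\mu]$ and $S'=\C[t^{-\mu}X\cap\Omega]$. Then $S\subset S'$ is a finite birational extension of positively graded domains, and $S$ is generated in degree one. A homogeneous element of $S'_+$ satisfies a monic equation whose $i$th coefficient lies in $S_+^i$. So $S'_+$ is integral over the ideal $S_+S'$, and the Hilbert--Samuel multiplicities satisfy
\[
e(S'_+,S')=e(S_+,S')=e(S_+,S)=\deg Z_\mu .
\]
The left side is the multiplicity of $X$ at $t^\mu$. \qed

\section{Counting branches}\label{sec:branch}

We now prove Theorem \ref{thm:normal} for $m=1$. We cut $\cM$ with a transverse slice along a divisor, and read off the resulting curve from \eqref{eq:class}.

\subsection{A transverse slice}
Until \S\ref{ssec:levi}, assume that $G$ has type $B_2$, $G_2$ or $D_4$. Let $\alpha_0$ be the short simple root in the first two cases, and the central node in the third. Let $\omega$ be the fundamental coweight dual to $\alpha_0$. In all three cases $\omega$ is a coroot.

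Put $\eta=\rho-\omega\in\Pi$, and let $\fg=\bigoplus_j\fg_j$ be the grading defined by $\eta$. Then
\[
\dim\fg_{\geq1}=N-1,\qquad\dim\fg_{\leq0}=N+r+1,\qquad\fg_{\geq1}\subset\cM .
\]
Let $\sigma\colon\Gm\to\TT$ be the cocharacter $(\lambda,\hbar)=(-\eta,1)$. It acts on $\fg_j$ with weight $1-j$. For $n\in\fg_1$ it contracts the slice $\Sigma_n=n+\fg_{\leq0}$ to $n$.

\begin{lemma}\label{lem:product}
For general $n\in\fg_1$ there is an isomorphism of analytic germs
\[
(\fg_{\geq2},0)\times(\fg_{\leq1},n)\cong(\fg,n)
\]
which identifies $\fg_{\geq2}\times(\cM\cap\fg_{\leq1})$ with $\cM$ as complex spaces, and $\fg_{\geq2}\times(Z_\mu\cap\fg_{\leq1})$ with $Z_\mu$ as sets.
\end{lemma}

\begin{proof}
The $f_{ij}$ Poisson commute \cite{MF}. So the vector fields $x\mapsto[x,\nabla f_i(x+ts)]$, for $t\in\C$, annihilate them. Their flows preserve $\cM$ and each of its components. It suffices to show that the span of their values at $n$ contains $\fg_{\geq2}$, since composing suitable flows then gives the isomorphism.

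For $j\geq0$ put $\Theta=(\ad s)^{-1}\ad n\colon\fg_j\to\fg_{j+1}$. For $t\neq0$, the $\nabla f_i(n+ts)$ span the centralizer of the regular element $n+ts$. This centralizer consists of the sums $\sum_{j\geq0}(-t)^{-j}\Theta^jh$ with $h\in\ft$. Varying $t$, we see that our span contains every $[n,\Theta^j\ft]$. Since $\fg_{\geq4}=0$, it is enough to have
\[
[n,\Theta\ft]=\fg_2\qquad\text{and}\qquad[n,\fg_2]=\fg_3 .
\]
These are open conditions on $n$, so one example suffices. If $n$ is a sum of root vectors for linearly independent roots, then $\Theta\ft$ is the span of these root vectors.

In type $B_2$ we have $\fg_{\geq2}=0$. In type $G_2$, with long simple root $\alpha_1$, take $n=E_{\alpha_1}+E_{\alpha_1+3\alpha_0}$. The bracket of the two summands spans $\fg_2$, and $\fg_3=0$.

In type $D_4$, index root vectors by the simple roots they involve, and take $n=E_1+E_2+E_{02}+E_{03}$. Up to nonzero coefficients,
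\[
[n,E_{02}]=E_{012},\qquad[n,E_2]=E_{023},\qquad[n,E_1]=E_{012}+E_{013},
\]
and these span $\fg_2$. Likewise $[n,E_{023}]=E_{0123}$ and $[n,E_{012}]=E_{00123}$ span $\fg_3$.
\end{proof}

\subsection{Branches and multiplicities}
The product of the weights of $\sigma$ on $\Sigma_n$ is $\prod_{\alpha>0}(1+\alpha(\eta))=c_\rho(-\eta)$. Define
\[
b_\nu=c_{\eta+\nu}(-\eta)/c_\rho(-\eta).
\]

\begin{prop}\label{prop:branch}
We have $b_\nu\geq0$ for all $\nu$. If $b_\nu>1$, then $Z_{\eta+\nu}$ is not unibranch.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:chart} and \ref{lem:product}, the scheme $\cM\cap\fg_{\leq1}$ is reduced of pure dimension $\dim\fg_1+1$ near a general point of $\fg_1$. As $\sigma$ contracts the fibers of the projection to $\fg_1$, this holds on the whole preimage of a dense open subset of $\fg_1$. So the general fiber $C_n=\cM\cap\Sigma_n$ is reduced of dimension at most one.

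The fiber $C_n$ is cut out by $N+r$ equations in a space of dimension $N+r+1$. Hence it is a curve, and at its generic points $\cM$ is smooth and transverse to $\Sigma_n$. Let $Z=Z_{\eta+\nu}$, where we may assume that $\eta+\nu\in\Pi$. The $\sigma$-equivariant class of $Z$ then restricts on $\Sigma_n$ to $\sum_C[C]$, summed over the irreducible components $C$ of $C_n$ that lie in $Z$.

Each $C$ is the closure of a $\sigma$-orbit. If its stabilizer has order $l_C$, the orbit map $\A^1\to C$ has degree $l_C$, so $\epsilon(n,C)=1/(l_C\hbar)$. By (E3) and \eqref{eq:class},
\[
b_\nu=\sum_{C\subset Z}\frac1{l_C}.
\]
Thus $b_\nu\geq0$, and if $b_\nu>1$ then $Z\cap\Sigma_n$ has at least two irreducible components.

In that case there is an \'etale map $V'\to\fg_1$, with $V'$ irreducible, such that $(Z\cap\fg_{\leq1})\times_{\fg_1}V'$ has at least two irreducible components dominating $V'$. Each is closed and $\sigma$-stable, so each contains the zero section. Hence $Z\cap\fg_{\leq1}$ is not unibranch at a general point of $\fg_1$. By Lemma \ref{lem:product}, neither is $Z$.
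\end{proof}

\begin{lemma}\label{lem:b0}
We have $b_0\geq2$.
\end{lemma}

\begin{proof}
Each simple root takes the value $0$ or $1$ on $\eta$. So admissibility and Proposition \ref{prop:pde} give
\[
\psi(-\eta,\xi)=\psi(-s_i\eta,\xi)=\psi(-\eta,s_i\xi)
\]
for every simple reflection $s_i$. Therefore $b_\nu$ is $W$-invariant in $\nu$. Since $b_\omega=1$, it equals $1$ on $W\omega$.

Now take $\lambda=-\eta$ and $\mu=\eta$ in \eqref{eq:rec}. Since all $b_\nu$ are nonnegative and $\omega$ is a coroot,
\[
(|\rho|^2-|\eta|^2)\,b_0=2\sum_{\alpha>0}\sum_{j\geq1}j\,|\alpha^\vee|^2\,b_{j\alpha^\vee}\ \geq\ \#(W\omega)\cdot|\omega|^2 .
\]
The numbers are as follows.
\[
\begin{array}{c|cccc|c}
&|\rho|^2&|\eta|^2&\#(W\omega)&|\omega|^2&\text{bound}\\\hline
B_2&5&1&4&2&b_0\geq2\\
G_2&14&2&6&6&b_0\geq3\\
D_4&14&6&24&2&b_0\geq6
\end{array}
\]
This proves the lemma.
\end{proof}

\begin{remark}[A check by B\'ezout's theorem]
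The recursion gives $b_0=2,6,6$ in the three cases, and $b_\nu=3$ on the short coroots of $G_2$. So $\sum_\nu b_\nu=6,30,30$. These are the weighted degrees $\prod_id_i!/\prod_{\alpha>0}(1+\alpha(\eta))$ of the complete intersection $C_n$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:normal} for $m=1$}\label{ssec:levi}
Let $G$ be any simple adjoint group not of type A. Then $\fg$ has a standard parabolic subalgebra $\mathfrak l\oplus\mathfrak u$ for which $\mathfrak l'=[\mathfrak l,\mathfrak l]$ has type $B_2$, $G_2$ or $D_4$. Let $\cM'\subset\mathfrak l'$ be the zero fiber attached to the projection of $s$ to $\mathfrak l'$. By Proposition \ref{prop:branch} and Lemma \ref{lem:b0}, it has a component $Z'$ which is not unibranch.

For $x\in Z'$ and $t\neq0$, the element $x+ts$ is conjugate to $ts$. The restriction of a $G$-invariant polynomial to $\mathfrak l\oplus\mathfrak u$ factors through $\mathfrak l$. Therefore $Z'\times\mathfrak u\subset\cM$, as in \cite{CR}. This subvariety is closed and irreducible of dimension $N$, so it is some $Z_\mu$, and it is not unibranch.

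The finite bijection $\kappa$ preserves the number of analytic branches at each point. So $X$ is not unibranch, and in particular not normal. The same holds for its translates. \qed

\section{Degeneration to higher valuation}\label{sec:degen}

Let $m\geq2$. We realize $X_m$ as the reduced special fiber of a degeneration of $X_{m-1}\times X_1$, and then transfer the failure of normality.

\subsection{The limit cycle}
Consider the Beilinson--Drinfeld Grassmannian over $\A^1_z$, which parametrizes $G$-bundles on the $t$-line trivialized away from $\{0,z\}$ \cite[\S3.1]{Zhu}. Over $z\neq0$ it is the constant family with fiber $\Gr\times\Gr$, and its fiber over $z=0$ is $\Gr$.

Let $\cX$ be the closure of $X_{m-1}\times X_1\times\Gm$. It is integral, and flat and projective over $\A^1$. Its special fiber $\cX_0$ is supported in the closure of $\Gr^{m\rho}$.

\begin{lemma}\label{lem:limit}
The scheme $\cX_0$ is generically reduced, with underlying variety $X_m$.
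\end{lemma}

\begin{proof}
The condition that $(t-z)t^{m-1}s$ extend to a section of the adjoint bundle is closed. It holds on $\cX$ over $z\neq0$, so $\cX_0$ is supported in $\Spr_{t^ms}$. Being of pure dimension $mN$, its support is a union of translates $t^\nu X_m$. Such a translate lies in the closure of $\Gr^{m\rho}$ only if $\nu+W(m\rho)\subset\Pi$, which forces $\nu=0$. Thus $[\cX_0]=a[X_m]$ for some $a\geq1$.

We compute $a$ on $T$-fixed points, as in \cite{FLH}. The specialization map on $T$-equivariant Chow groups sends the class of $(t^\mu,t^\nu)$ to that of $t^{\mu+\nu}$. The only fixed point of $X_{m-1}\times X_1$ which specializes to $t^{m\rho}$ is $(t^{(m-1)\rho},t^\rho)$. By the proof of Lemma \ref{lem:basic} these are smooth points of their respective varieties. Comparing the coefficients of $[t^{m\rho}]$ gives $A^{-(m-1)}A^{-1}=aA^{-m}$, so $a=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}
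We recall Hironaka's lemma \cite[Lemma III.9.12]{Ha}. Let $B$ be a local ring of a variety, and let $z\in B$. Suppose that $zB$ has a unique minimal prime $\mathfrak p$, that $z$ generates $\mathfrak pB_{\mathfrak p}$, and that $B/\mathfrak p$ is normal. Then $B$ is normal.

Suppose that $X_m$ is normal. By Lemma \ref{lem:limit}, Hironaka's lemma applies at every point of $\cX_0$. Since $\cX$ is proper over $\A^1$, it is then normal over a neighborhood of $z=0$. Hence $X_{m-1}\times X_1$ is normal, and so is $X_1$. If $G$ is not of type A, this contradicts \S\ref{ssec:levi}. \qed

\end{document}
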